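\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\tr}{tr}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[K\"ahler manifolds with harmonic Bochner tensor]{On the order of K\"ahler manifolds with harmonic Bochner tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on a compact K\"ahler manifold with harmonic Bochner tensor, at most one eigenvalue of the normalized Ricci tensor is nonconstant. This confirms, in every dimension, a conjecture of Apostolov, Calderbank, Gauduchon and T{\o}nnesen-Friedman. The result extends to complete manifolds whose scalar curvature has a local minimum. We also show that a compact K\"ahler-Ricci soliton with a hamiltonian $2$-form of order at least two is $\mathbb{CP}^n$ with a Fubini-Study metric.
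\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g_{i\bar j})$ be a connected K\"ahler manifold of complex dimension $n\ge2$, with Ricci tensor $R_{i\bar j}$ and scalar curvature $R=g^{i\bar j}R_{i\bar j}$. The totally trace-free part of its curvature is the Bochner tensor. The second Bianchi identity expresses the divergence of this tensor through the Ricci tensor, which leads to the following condition.

\begin{defi}
The manifold $M^n$ has harmonic Bochner tensor, or is weakly Bochner-flat, if
\begin{equation}\label{wbf}
\nabla_kR_{i\bar j}=\frac1{n+1}\left(g_{i\bar j}\nabla_kR+g_{k\bar j}\nabla_iR\right).
\end{equation}
\end{defi}

These metrics are extremal in the sense of Calabi. They include the Bochner-flat metrics and the local products of K\"ahler-Einstein metrics, the latter being exactly the solutions of \eqref{wbf} with $R$ constant.

Several classes of solutions are well understood. Compact Bochner-flat manifolds are locally symmetric, see R. Bryant \cite{Bry}. Compact surfaces satisfying \eqref{wbf} were classified by V. Apostolov, D. Calderbank and P. Gauduchon \cite{ACG}, see also W. Jelonek \cite{Jel}. Here nonconstant scalar curvature occurs only on the first Hirzebruch surface. Apostolov, Calderbank, Gauduchon and C. T{\o}nnesen-Friedman \cite{ACGT4} then classified the compact threefolds and constructed many examples in higher dimensions.

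For solitons, Q. Chen and M. Zhu \cite{CZ} proved that \eqref{wbf} forces a complete gradient K\"ahler-Ricci soliton,
\begin{equation}\label{sol}
R_{i\bar j}+\nabla_i\nabla_{\bar j}f=\lambda g_{i\bar j},\qquad \nabla_i\nabla_jf=0,
\end{equation}
to be a quotient of the product of a K\"ahler-Einstein manifold and a flat factor. The same conclusion has recently been obtained from constancy of the scalar curvature alone \cite{HLOWZ}.

The problem studied here is stated in terms of the following notion from \cite{ACG1}.

\begin{defi}
A Hermitian tensor $A_{i\bar j}$ with trace $\sigma$ is hamiltonian if
\begin{equation}\label{ham}
\nabla_kA_{i\bar j}=g_{k\bar j}\nabla_i\sigma .
\end{equation}
The associated real $(1,1)$-form is called a hamiltonian $2$-form. The order of $A$ is the number of its nonconstant eigenvalues, that is, $n$ minus the degree of the largest factor of $\det(tI-A)$ whose coefficients are constant on $M$.
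\end{defi}

Equation \eqref{wbf} says precisely that the normalized Ricci tensor
\begin{equation}\label{nric}
A_{i\bar j}=R_{i\bar j}-\frac{R}{n+1}g_{i\bar j}
\end{equation}
is hamiltonian. Its order is then called the order of $M$. Locally, every order from $0$ to $n$ occurs. However, all the compact examples above have order $0$ or $1$, and it was conjectured in the introduction of \cite{ACGT4} that this holds for every compact K\"ahler manifold with harmonic Bochner tensor. To our knowledge, the conjecture has remained open for all $n\ge4$. We prove it in a stronger form, together with a counterpart for solitons.

\begin{thm}\label{thm1}
Let $M^n$ be a complete K\"ahler manifold with harmonic Bochner tensor whose scalar curvature has a local minimum. Then $M$ has order at most one. Consequently, $\nabla R$ is a Ricci eigenvector wherever it is nonzero, and the Ricci eigenvalues are
\[
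\frac{2R}{n+1}+c_1,\quad \frac{R}{n+1}+c_2,\quad\dots,\quad\frac{R}{n+1}+c_n
\]
for some constants $c_i$. In particular, this holds whenever $M$ is compact.
\end{thm}

\begin{thm}\label{thm2}
Let $M^n$ be a compact gradient K\"ahler-Ricci soliton, possibly K\"ahler-Einstein. If $M$ carries a hamiltonian $2$-form of order at least two, then it is $\mathbb{CP}^n$ with a multiple of the Fubini-Study metric.
\end{thm}

\begin{remark}
By \cite{ACGT2} and \cite[Section 2]{ACGT4}, a compact manifold with harmonic Bochner tensor and of order one is covered by a projective bundle $P(E_0\oplus E_\infty)\to S$ with a metric of generalized Calabi type. Here $E_0$ and $E_\infty$ are projectively flat and $S$ is locally a product of K\"ahler-Einstein manifolds. Theorem \ref{thm1} shows that, in every dimension, this construction gives all compact solutions of \eqref{wbf} with nonconstant scalar curvature. Existence on a given bundle is decided by the algebraic equations of \cite{ACGT4}, which we do not study here.
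\end{remark}

\begin{remark}
Both smoothness and the existence of a local minimum are needed in Theorem \ref{thm1}. Bryant \cite{Bry} constructed Bochner-flat metrics of order $n$ on weighted projective spaces, which are compact orbifolds, and complete ones on $\mathbb C^n$. In Theorem \ref{thm2}, order two cannot be replaced by order one, because of the solitons of N. Koiso \cite{Koi}.
\end{remark}

\begin{remark}
Part of our strategy resembles that of Chen and Zhu \cite{CZ}. They compare \eqref{wbf} with the curvature identity satisfied by a holomorphic gradient, find that this gradient is a Ricci eigenvector, and differentiate along it until the eigenvalues are overdetermined. Without a soliton potential, we obtain the eigenvector property along suitable geodesics from the critical points of $R$, and compare the resulting equations on different geodesics.

The Killing potentials $\det(tI-A)$ and the polynomial equation for the eigenvalues are due to \cite{ACG1}. For compact $M$, Proposition \ref{pro1} corresponds to the boundary conditions derived by toric methods in \cite{ACGT2}. We prove all of these facts directly. The main new step is the count of zeros in Proposition \ref{pro2}.
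\end{remark}

\section{Proof of the main theorems}

We compute in unitary frames $e_1,\dots,e_n$ and sum over repeated indices. Subscripts on functions denote covariant derivatives, $\Delta u=u_{i\bar i}$, and $\partial u$ is the column vector $(u_i)$. Our sign convention is $[\nabla_k,\nabla_{\bar l}]\theta_i=-R_{i\bar jk\bar l}\theta_j$.

A real function $u$ with $u_{ij}=0$ is called a Killing potential, since $K_u=\sqrt{-1}(u_{\bar i}e_i-u_i\bar e_i)$ is then a Killing field. In particular, $u$ is constant if its gradient and Hessian vanish at one point. Commuting derivatives, we see that a Killing potential satisfies
\begin{equation}\label{kill}
\nabla_ku_{i\bar j}=-R_{i\bar jk\bar l}u_l,\qquad \nabla_k\Delta u=-R_{k\bar l}u_l .
\end{equation}

Let $A$ be a hamiltonian tensor with trace $\sigma$. We use the matrices
\[
A=(A_{i\bar j}),\quad Rc=(R_{i\bar j}),\quad H=(\sigma_{i\bar j}),\quad \Omega_{k\bar l}=(R_{i\bar jk\bar l})_{i,j},
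\]
the column $v=\partial\sigma$, and the standard basis $\ve_1,\dots,\ve_n$ of $\mathbb C^n$. Then \eqref{ham} and its conjugate read
\begin{equation}\label{ham2}
\nabla_kA=v\ve_k^*,\qquad\nabla_{\bar l}A=\ve_lv^*.
\end{equation}
For a real parameter $t$, let $C(t)$ be the adjugate matrix of $tI-A$, and put
\[
p(t)=\det(tI-A),\qquad N(t)=v^*C(t)v .
\]
A prime denotes $d/dt$, and $p_x$ denotes the polynomial $p$ at the point $x$.

\begin{lem}\label{lem1}
The functions $\sigma$ and $p(t)$ are Killing potentials, and
\begin{gather}
[\Omega_{k\bar l},A]=[H,\ve_l\ve_k^*],\qquad [Rc,A]=0;\label{comm}\\
H_{k\bar1}=\sum_{j\ge2}\left(R_{j\bar1k\bar1}A_{1\bar j}-R_{1\bar jk\bar1}A_{j\bar1}\right)\quad\text{for }k\ge2;\label{Hk1}\\
\partial p=-Cv,\qquad\partial N=HCv,\qquad\Delta p=-N'-\tr(CH).\label{dp}
\end{gather}
At a critical point of $\sigma$ we have $(p_{k\bar l})=-CH$. At every point, $H$ acts as a scalar on each eigenspace of $A$.
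\end{lem}

\noindent\textbf{Proof:} The tensor $\nabla_l\nabla_kA_{i\bar j}=\delta_{kj}\sigma_{il}$ is symmetric in $k$ and $l$. Tracing over $k=j$ gives $(n-1)\sigma_{il}=0$. Next, by \eqref{ham2},
\[
-[\Omega_{k\bar l},A]=[\nabla_k,\nabla_{\bar l}]A=\ve_l\ve_k^*H-H\ve_l\ve_k^* .
\]
This is the first identity in \eqref{comm}, and summing it over $k=l$ gives the second. Its $(1,1)$ entry, for $l=1$ and $k\ge2$, is \eqref{Hk1}. Since the frame is arbitrary, \eqref{Hk1} shows that every eigenvector of $A$ is an eigenvector of $H$. This proves the last assertion.

The remaining identities are polynomial in $t$, so we may assume that $G=(tI-A)^{-1}$ exists. Then $C=pG$, and
\[
p_k=-p\tr(G\nabla_kA)=-p(Gv)_k,\quad \nabla_lG=Gv\ve_l^*G,\quad\nabla_{\bar l}G=G\ve_lv^*G .
\]
It follows that
\[
\nabla_l(pGv)=-p(Gv)_lGv+p(Gv)_lGv=0.
\]
Hence $p(t)$ is a Killing potential and $N_k=H_{k\bar j}(Cv)_j$. In the same way,
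\[
(p_{k\bar l})=p\left(Gvv^*G-(v^*Gv)G-GH\right).
\]
This equals $-CH$ when $v=0$. Its trace is $-N'-\tr(CH)$, because $N'=p\left((\tr G)v^*Gv-v^*G^2v\right)$. \qed

\medskip

For an eigenvalue $\alpha$ of $A$ at a given point, we write $m_\alpha$ for its multiplicity and $h_\alpha$ for the scalar by which $H$ acts on its eigenspace. We call $h_\alpha$ the weight of $\alpha$. Thus
\begin{equation}\label{trCH}
\tr(CH)=p(t)\sum_\alpha\frac{m_\alpha h_\alpha}{t-\alpha}.
\end{equation}

If $\sigma$ is constant, then $A$ is parallel and has order zero. So we assume from here on that $\sigma$ is not constant.

\begin{lem}\label{lem2}
If $M$ is compact and satisfies \eqref{sol}, then $f-a\sigma$ is constant for some $a\in\mathbb R$.
\end{lem}

\noindent\textbf{Proof:} The Hessian $S=(f_{i\bar j})=\lambda I-Rc$ commutes with $A$. Differentiating this relation and using \eqref{kill}, \eqref{ham2} and \eqref{comm}, we get
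\[
[S,v\ve_k^*]=[H,(\partial f)\ve_k^*]\quad\text{for all }k.
\]
The $(i,j)$ entry of this identity is
\[
v_iS_{k\bar j}-f_iH_{k\bar j}=(Sv-H\partial f)_i\,\delta_{kj}.
\]
So the trace-free parts satisfy $v_iS^\circ=f_iH^\circ$ for every $i$.

Suppose $H=hI$ everywhere. The symmetry of $\nabla_kH_{i\bar j}$ in $i,k$ then makes $h$ constant, and compactness forces $\sigma$ to be constant, which we have excluded. Since the zero set of $K_\sigma$ has empty interior, there is therefore a connected open set $U$ on which $H^\circ\ne0$ and $v\ne0$.

On $U$ we have $S^\circ=aH^\circ$ and $f_i=av_i$ for a smooth real function $a$. As $0=f_{ik}=a_kv_i$, this function is constant. The Killing potential $f-a\sigma$ is thus constant on $U$, and hence on $M$. \qed

\medskip

We can now treat the two theorems together. In both of them $M$ is complete, $\sigma$ has a local minimum, and
\begin{equation}\label{ric}
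Rc=b(A+\sigma I)+\lambda I-aH
\end{equation}
for constants $a,b,\lambda$. The two cases are as follows.

\smallskip
\textbf{(I)} In Theorem \ref{thm1}, $A$ is given by \eqref{nric}, $\sigma=R/(n+1)$, $b=1$ and $a=\lambda=0$.

\textbf{(II)} In Theorem \ref{thm2}, $M$ is compact, $b=0$, and $a$ comes from Lemma \ref{lem2}.

\begin{lem}\label{lem3}
The coefficients of the polynomial
\begin{equation}\label{P}
P(t)=-N'+aN-\tr(CH)+\big(b(t+\sigma)+\lambda\big)p
\end{equation}
are constant on $M$. In case (I), $P$ is monic of degree $n+1$. At every critical point $x$ of $\sigma$,
\begin{equation}\label{res}
\frac{P(t)}{p_x(t)}=b(t+\sigma(x))+\lambda-\sum_\alpha\frac{m_\alpha h_\alpha}{t-\alpha}.
\end{equation}
\end{lem}

\noindent\textbf{Proof:} By \eqref{dp}, $P=\Delta p+aN+(b(t+\sigma)+\lambda)p$. Using \eqref{kill}, \eqref{dp} and \eqref{ric}, we find
\begin{align*}
\partial P&=-Rc\,\partial p-aH\partial p+\big(b(t+\sigma)+\lambda\big)\partial p+bpv\\
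&=b\big((tI-A)\partial p+pv\big)=0.
\end{align*}
Since $P(t)$ is real, it is constant on $M$. The other statements follow from \eqref{P} and \eqref{trCH}. \qed

\medskip

The next lemma gives the eigenvector property along a geodesic, and the constraint that results from it.

\begin{lem}\label{lem4}
Let $x$ be a critical point of $\sigma$, and let $\alpha$ be an eigenvalue of $A(x)$ with $h_\alpha>0$. Define
\[
q(t)=\frac{p_x(t)}{t-\alpha},\qquad F(t)=\int_\alpha^te^{-a\tau}P(\tau)\,d\tau,\qquad\phi(t)=-\frac{e^{at}F(t)}{q(t)}.
\]
\begin{enumerate}
\item[(i)] There is $\beta\in(\alpha,\infty)$ such that the meromorphic function $\phi$ has no pole in $[\alpha,\beta]$, is positive on $(\alpha,\beta)$, and vanishes at $\alpha$ and $\beta$. Moreover, $\phi'(\alpha)=h_\alpha$.
\item[(ii)] If $\phi'(\beta)\ne0$, then $\sigma$ has a critical point $y$ with $p_y(t)=(t-\beta)q(t)$, and
\begin{equation}\label{bal}
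\phi'(\beta)=-\phi'(\alpha).
\end{equation}
\end{enumerate}
\end{lem}

\noindent\textbf{Proof:} Choose a unitary frame at $x$ with $A\ve_1=\alpha\ve_1$. Let $\gamma(s)$, $s\in\mathbb R$, be the geodesic with $\gamma(0)=x$ and $\dot\gamma(0)=e_1+\bar e_1$, and extend the frame by parallel transport. Along $\gamma$,
\begin{equation}\label{geo}
\dot A=v\ve_1^*+\ve_1v^*,\qquad\dot v=He,\quad\text{where } e=\ve_1 .
\end{equation}
In particular, $\dot A_{k\bar1}=v_k$ and $\dot v_k=H_{k\bar1}$ for $k\ge2$. By \eqref{Hk1}, this is a homogeneous real-linear system for $(A_{k\bar1},v_k)_{k\ge2}$, and its initial data vanish. Hence
\[
A_{k\bar1}=v_k=H_{k\bar1}=0\quad\text{along $\gamma$, for }k\ge2 .
\]

Put $\xi=A_{1\bar1}$ and $w=v_1$. By \eqref{geo}, $w$ is real, $\dot\xi=2w$, $\dot w=H_{1\bar1}$, and the block $(A_{i\bar j})_{i,j\ge2}$ is constant. Therefore $p(t)=(t-\xi)q(t)$, $N(t)=q(t)w^2$ and $C(\xi)=q(\xi)\ve_1\ve_1^*$. Setting $t=\xi$ in \eqref{P} gives
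\[
P(\xi)=\big(aq(\xi)-q'(\xi)\big)w^2-q(\xi)\dot w .
\]
We multiply by $e^{-a\xi}\dot\xi$ and integrate from $s=0$ to obtain
\begin{equation}\label{int}
e^{-a\xi}q(\xi)w^2=-F(\xi).
\end{equation}

Since $w(0)=0$ and $\dot w(0)=h_\alpha>0$, there is a maximal interval $(0,s_1)$, with $s_1\le\infty$, on which $w>0$. On this interval $\xi$ increases strictly from $\alpha$ to a limit $\beta\le\infty$. By \eqref{int}, $\phi(\xi)=w^2$ except at the finitely many points where $q(\xi)=0$. Thus $\phi$ has no pole in $[\alpha,\beta)$, and by continuity
\begin{equation}\label{phi}
\phi(\xi)=w^2,\qquad\phi'(\xi)=\dot w=H_{1\bar1}\qquad\text{on }[0,s_1).
\end{equation}

The limit $\beta$ is finite. In case (I) this is because $\phi(t)\to-\infty$ as $t\to\infty$, and in case (II) it is because $A$ is bounded. Also, $w\to0$ along some sequence $s\to s_1$. This is clear if $s_1<\infty$, and otherwise it follows from $\int_0^\infty2w\,ds=\beta-\alpha$. Hence $\beta$ is a zero of $\phi$, and (i) is proved.

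If this zero is simple, then $s_1=\int_\alpha^\beta dt/(2\sqrt\phi)$ is finite. The point $y=\gamma(s_1)$ is critical, and $p_y=(t-\beta)q$. By \eqref{phi}, $H\ve_1=\phi'(\beta)\ve_1$ at $y$, where $\phi'(\beta)<0$.

Since $M$ is complete, $K_\sigma$ generates isometries $\chi_\tau$, $\tau\in\mathbb R$, which fix $x$ and $y$. As $\nabla_kK_\sigma=\sqrt{-1}H_{k\bar i}e_i$, the differential of $\chi_\tau$ rotates $\dot\gamma(0)$ through the angle $\tau\phi'(\alpha)$ and $\dot\gamma(s_1)$ through the angle $\tau\phi'(\beta)$. A geodesic is determined by its velocity at any one time, so
\[
\tau\phi'(\alpha)\in2\pi\mathbb Z\iff\chi_\tau\circ\gamma=\gamma\iff\tau\phi'(\beta)\in2\pi\mathbb Z .
\]
Thus $|\phi'(\alpha)|=|\phi'(\beta)|$, which gives \eqref{bal}. \qed

\medskip

Now fix a local minimum $x$ of $\sigma$. All weights at $x$ are nonnegative, and they do not all vanish because $\sigma$ is not constant. Let $\alpha_1<\dots<\alpha_\ell$ be the eigenvalues of $A(x)$ with positive weight, and let $m_j$ and $h_j$ be their multiplicities and weights. By \eqref{res},
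\begin{equation}\label{Q}
Q(t):=\frac{P(t)}{p_x(t)}=b(t+\sigma(x))+\lambda-\sum_{j=1}^\ell\frac{m_jh_j}{t-\alpha_j}.
\end{equation}
Note that $Q'>0$ away from the poles. We denote by $q_j,F_j,\phi_j,\beta_j$ the objects that Lemma \ref{lem4} attaches to $x$ and $\alpha_j$.

\begin{pro}\label{pro1}
The functions $F_j$ are all equal to one function $F$, and the numbers $\beta_j$ are all equal to one number $\beta>\alpha_\ell$. The only eigenvalues of $A(x)$ in $[\alpha_1,\beta)$ are $\alpha_1,\dots,\alpha_\ell$. Moreover, there is a constant $c>0$ such that
\begin{equation}\label{weights}
h_j=c(\beta-\alpha_j)\quad(1\le j\le\ell),\qquad Q(\beta)=c(1+m_\beta),
\end{equation}
where $m_\beta\ge0$ is the multiplicity of $\beta$ as a root of $p_x$.
\end{pro}

\noindent\textbf{Proof:} We first show that $\beta_j$ is a simple zero of $\phi_j$. Let $\eta\ge\alpha_j$ be the largest eigenvalue of $A(x)$ that is smaller than $\beta_j$. The function $F_j=-e^{-at}q_j\phi_j$ vanishes at $\eta$ and at $\beta_j$. By Rolle's theorem, $Q$ has a zero in $(\eta,\beta_j)$. Since $Q$ is strictly increasing on this interval, it does not tend to $0$ as $t\uparrow\beta_j$. But
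\[
Q=-\frac{\phi_j'+(q_j'/q_j-a)\phi_j}{t-\alpha_j}
\]
would tend to $0$ at a multiple zero of $\phi_j$. So Lemma \ref{lem4}(ii) applies for every $j$.

Next, we claim that $\beta_1\ge\alpha_j$ for all $j\ge2$. Suppose that $\beta_1<\alpha_j$. Then
\[
\rho(t)=\frac{t-\alpha_1}{t-\beta_1}
\]
is positive and strictly decreasing on $[\alpha_j,\infty)$. Lemma \ref{lem4}(ii) provides a critical point $y$ with $p_y=p_x/\rho$. At $y$, the number $\alpha_j$ is again an eigenvalue of multiplicity $m_j$. Comparing residues in \eqref{res} at $x$ and at $y$ shows that its weight at $y$ is $\rho(\alpha_j)h_j>0$.

We may therefore apply Lemma \ref{lem4} to $y$ and $\alpha_j$. The resulting function is $\rho\phi_j$. Its first zero after $\alpha_j$ is $\beta_j$, and this zero is simple. Hence \eqref{bal} holds for both $\phi_j$ and $\rho\phi_j$:
\[
\phi_j'(\beta_j)=-h_j,\qquad\rho(\beta_j)\phi_j'(\beta_j)=-\rho(\alpha_j)h_j .
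\]
This gives $\rho(\beta_j)=\rho(\alpha_j)$, which is impossible. The claim follows.

Put $\beta=\beta_1$ and $F=F_1$. For $j\ge2$, the claim shows that $\phi_1$ has no pole at $\alpha_j$, while $q_1(\alpha_j)=0$. Thus $F(\alpha_j)=0$, that is, $F_j=F$. Consequently,
\[
\phi_j=(t-\alpha_j)\psi\quad\text{for all }j,\qquad\text{where }\ \psi=-\frac{e^{at}F}{p_x}.
\]
Taking $j=1$, we see that $\psi$ is finite and positive on $[\alpha_1,\beta)$ and has a simple zero at $\beta$. Since $\psi(\alpha_j)=\phi_j'(\alpha_j)=h_j>0$, we conclude that $\alpha_j<\beta$ and $\beta_j=\beta$. With $c=-\psi'(\beta)>0$, equation \eqref{bal} becomes $h_j=c(\beta-\alpha_j)$.

Finally, $F'=e^{-at}P$ gives
\[
Q=-\psi'-\left(\frac{p_x'}{p_x}-a\right)\psi .
\]
Every root of $p_x$ in $[\alpha_1,\beta)$ is therefore a pole of $Q$, and so is one of the $\alpha_j$. Letting $t\to\beta$ yields $Q(\beta)=c(1+m_\beta)$. \qed

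\begin{pro}\label{pro2}
Either $A$ has order one, or we are in case (II) with $a=0$ and
\begin{equation}\label{exc}
P(t)=c\,\big((t-\beta)p_x(t)\big)'.
\end{equation}
\end{pro}

\noindent\textbf{Proof:} Suppose first that $\ell=1$. At $x$, the image of $H$ is the $\alpha_1$-eigenspace of $A$, so $CH=q_1(t)H$ there. By Lemma \ref{lem1}, the Killing potential $p(t)+q_1(t)\sigma$ has vanishing gradient and Hessian at $x$. It is therefore constant for each $t$, and
\begin{equation}\label{one}
p(t)=q_1(t)(t-\xi),\qquad\xi=\alpha_1+\sigma-\sigma(x),
\end{equation}
on all of $M$. So $A$ has order one.

Now suppose that $\ell\ge2$. Put $\Phi(t)=e^{-at}(t-\beta)p_x(t)$, and consider the rational function
\[
Z=\frac{(F-c\Phi)'}{\Phi}=\frac{Q}{t-\beta}+ac-\frac c{t-\beta}-c\,\frac{p_x'}{p_x}.
\]
Its poles are at most simple. By \eqref{Q} and \eqref{weights}, its residues at $\alpha_j$ and at $\beta$ are
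\[
\frac{m_jh_j}{\beta-\alpha_j}-cm_j=0\qquad\text{and}\qquad Q(\beta)-c(1+m_\beta)=0,
\]
and its limit at infinity is $b+ac$. Hence
\begin{equation}\label{Z}
Z(t)=b+ac-c\sum_\eta\frac{m_\eta}{t-\eta},
\end{equation}
where $\eta$ runs over the eigenvalues of $A(x)$ other than $\alpha_1,\dots,\alpha_\ell$ and $\beta$. By Proposition \ref{pro1}, none of these lies in $[\alpha_1,\beta]$. Thus $Z$ is strictly increasing on $[\alpha_1,\beta]$, unless the sum is empty.

On the other hand, $F-c\Phi$ vanishes at the $\ell+1$ points $\alpha_1,\dots,\alpha_\ell,\beta$, and $\Phi$ has no other zero in $[\alpha_1,\beta]$. By Rolle's theorem, $Z$ has at least $\ell\ge2$ zeros in this interval. So the sum in \eqref{Z} is empty and $b+ac=0$. This is impossible in case (I). In case (II) it gives $a=0$ and $Z\equiv0$, which is \eqref{exc}. \qed

\medskip

It remains to deduce the two theorems.

\medskip

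\noindent\textbf{Proof of Theorem \ref{thm1}:} If $R$ is constant, then the Ricci tensor is parallel by \eqref{wbf}, and there is nothing to prove. Otherwise we are in case (I), so the proof of Proposition \ref{pro2} gives \eqref{one}, and $M$ has order one. Since $Rc=A+\sigma I$ and $\sigma=R/(n+1)$, the Ricci eigenvalues have the stated form.

By \eqref{dp} and \eqref{one}, we also have $Cv=-\partial p=q_1(t)v$. Multiplying by $tI-A$ gives $Av=\xi v$. Hence $\nabla R$ is a Ricci eigenvector wherever it is nonzero. \qed

\medskip

\noindent\textbf{Proof of Theorem \ref{thm2}:} Since the order is at least two, $\sigma$ is not constant, and Proposition \ref{pro2} gives $a=0$ and \eqref{exc}. Consider the polynomial
\[
D(t)=N(t)+c(t-\beta)p_x(t),
\]
whose coefficients are smooth functions on $M$. By \eqref{dp} and \eqref{P},
\begin{equation}\label{D}
\partial D=HCv,\qquad D'=\lambda p-\tr(CH).
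\end{equation}
We will show that $p$ divides $D$ at every point.

The eigenvalues of $A$ have locally constant multiplicities on a dense open set. On this set, let $\eta$ be a smooth local eigenvalue, and let $\Pi$ be the orthogonal projection onto its eigenspace. Then
\[
\eta_k\Pi=\Pi(\nabla_kA)\Pi=\Pi v\ve_k^*\Pi .
\]
If $m_\eta\ge2$, then $\partial\eta=0$ by comparing ranks, and also $C(\eta)=0$. If $m_\eta=1$, then $\partial\eta=\Pi v$ and $C(\eta)=p'(\eta)\Pi$. In both cases \eqref{D} gives
\[
\partial\big(D(\eta)\big)=HC(\eta)v-\tr\big(C(\eta)H\big)\,\partial\eta=0 .
\]
The smooth function $\tr\big(D(A)^2\big)=\sum m_\eta D(\eta)^2$ is therefore constant on $M$. It vanishes at $x$, so $D(\eta)=0$ for every eigenvalue at every point. By \eqref{D} and \eqref{trCH}, $D'$ vanishes at $\eta$ to order at least $m_\eta-1$. Hence $p$ divides $D$.

As $N$ has degree at most $n-1$, the two leading coefficients show that
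\[
D=(ct-\mu)p,\qquad\mu=c\big(\beta+\sigma(x)-\sigma\big).
\]
Comparing residues of $D'/p$ in this formula and in \eqref{D}, we get $h_\eta=\mu-c\eta$. In other words, $H=\mu I-cA$. Differentiating once more, we arrive at
\[
\nabla_i\nabla_j\sigma=0,\qquad\nabla_k\sigma_{i\bar j}=-c\left(g_{i\bar j}\sigma_k+g_{k\bar j}\sigma_i\right),\qquad c>0 .
\]
This is Tanno's equation. By Tanno's theorem \cite{Tan} (see also \cite{FR}), a compact connected K\"ahler manifold on which it has a nonconstant solution is $\mathbb{CP}^n$ with a multiple of the Fubini-Study metric. \qed

\end{document}
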